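\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\ga}{\alpha}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Renewal convergence rates up to criticality]{Renewal convergence rates for pinning models: optimal hypotheses and estimates up to the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localized phase of a homogeneous pinning model is a renewal process whose inter-arrival law is tilted by $e^{-bn}$, where $b$ is the free energy. For regularly varying laws, Giacomin proved that the correlation length equals $1/b$ when $b$ is small, and found the asymptotics of the correlations at fixed $b$. We give a necessary and sufficient condition for each of these conclusions. For an arbitrary law the correlation length is $o(b^{-3})$, and this bound is optimal. We also show that the correlation length can alternate any finite number of times between being equal to and larger than $1/b$, which answers a question of Giacomin. Finally, for regularly varying inter-arrival probabilities of any exponent, we obtain sharp asymptotics of the correlations uniformly as $b\searrow0$.
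\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Set--up and generalities}
Let $K(\cdot)$ be a probability on $\N=\{1,2,\ldots\}$ and put $\Kbar(n)=\sum_{j>n}K(j)$. Our only standing assumptions are that $K(\cdot)$ is aperiodic and that $\hat K(z)=\sum_nK(n)z^n$ has radius of convergence one. For $b\ge0$ let
\[
K_b(n)=c(b)K(n)e^{-bn},\qquad c(b)=1/\hat K(e^{-b}).
\]
Let $u_b(n)$ be the probability that the renewal process with inter-arrival law $K_b(\cdot)$, started at $0$, visits $n$. For $b>0$ it tends to $u_b(\infty)=1/\sum_nnK_b(n)$, and the \emph{correlation length} $\xi(b)$ is defined by
\[
\frac1{\xi(b)}=-\limsup_{n\to\infty}\frac1n\log|u_b(n)-u_b(\infty)|.
\]
We set
\[
\cG=\big\{b>0:\ z=1\text{ is the only solution of }\hat{K_b}(z)=1\text{ with }|z|\le e^b\big\}
\]
and $b_0=\inf\big((0,\infty)\setminus\cG\big)\in[0,\infty]$. Some statements use the hypothesis
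\begin{equation}\label{strong}
K(n)\sim\frac{L(n)}{n^{1+\ga}},\qquad \ga>0,\quad L(\cdot)\text{ slowly varying}.
\end{equation}
We write $\lesssim$ and $\asymp$ for bounds up to multiplicative constants.

\subsection{Earlier results}
That $\xi(b)<\infty$ is Kendall's theorem \cite{Kendall}. Explicit rates are known under monotonicity assumptions, see for example \cite{BL}. Under \eqref{strong}, Toninelli \cite{Ton} obtained $\xi(b)\lesssim b^{-1-\gep}$ by coupling. The closest work is the following theorem of Giacomin \cite[Theorem~1.1]{G}, of which we know no later improvement.
\begin{itemize}
\item If $\Kbar(\cdot)$ is regularly varying of negative index, then $b_0>0$, $\xi(b)=1/b$ for $b\le b_0$, and $\xi(b)\ge1/b$ for $b>b_0$.
\item Under \eqref{strong}, for each fixed $b\in(0,b_0)$,
\begin{equation}\label{sharp}
u_b(n)-u_b(\infty)\stackrel{n\to\infty}{\sim}\frac{K_b(n)}{(c(b)-1)^2}.
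\end{equation}
\end{itemize}
It is also observed in \cite{G} that these conclusions extend to some subexponential laws of finite mean. Two questions are left open there: whether $\xi(b)>1/b$ for every $b>b_0$, and how to obtain quantitative estimates as $b\searrow0$.

At $b=0$, sharp results are given in \cite{Doney} for $\ga<1$, in \cite{Frenk} for $\ga=1$, and in \cite{Grubel} and its references for $\ga>1$. For $\ga<1$, the window in which $bn$ stays bounded is described by the finite size scaling limit of the partition function, see \cite{Sohier} and \cite[Theorem~3.1]{CTT}. These results leave out the regime $b\to0$, $bn\to\infty$, in which the correlations actually decay.

\subsection{Main results}
Define
\[
S(\theta)=\sum_nK(n)\sin(n\theta),\qquad
x_*=\sup\big\{\hat K(e^{i\theta}):\ \theta\in(0,\pi],\ S(\theta)=0\big\}.
\]

\begin{theorem}\label{th:rate}
\begin{enumerate}
\item $\xi(b)=1/b$ for all small $b>0$ if and only if $S(\theta)\ge0$ for all small $\theta>0$.
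\item The threshold $b_0$ is given by $\hat K(e^{-b_0})=\max(x_*,0)$. Moreover $b_0>0$ if and only if $S(\theta)>0$ for all small $\theta>0$.
\item For every $K(\cdot)$ there is $C$ such that
\begin{equation}\label{universal}
\frac1b\le\xi(b)\le C\,\frac{(c(b)-1)^2}{b^3},\qquad b\in(0,1].
\end{equation}
Hence $\xi(b)=o(b^{2\nu-3})$ if $\nu\in[0,1)$ and $\sum_nn^\nu K(n)<\infty$. In particular $\xi(b)=o(b^{-3})$ always.
\item This is optimal. For every $\nu\in[0,1)$ and every positive function $\gep(b)$ tending to $0$ as $b\searrow0$, there is $K(\cdot)$ with $\sum_nn^\nu K(n)<\infty$ and
$\limsup_{b\searrow0}\xi(b)b^{3-2\nu}/\gep(b)=\infty$.
\item Let $K^0(\cdot)$ satisfy \eqref{strong} and let $k\in\N$. There are $K(\cdot)$, proportional to $K^0(\cdot)$ outside a finite set, and $b^{(1)}>\dots>b^{(2k)}>0$ such that $\xi(b^{(j)})=1/b^{(j)}$ for odd $j$ and $\xi(b^{(j)})>1/b^{(j)}$ for even $j$.
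\end{enumerate}
\end{theorem}

In (5) we have $b^{(1)}>b_0$, so the first question of \cite{G} has a negative answer.

Next we determine when \eqref{sharp} holds. Call $K(\cdot)$ \emph{subexponential} if $K(n)>0$ for large $n$, $K(n+1)\sim K(n)$ and $K*K(n)\sim2K(n)$.

\begin{theorem}\label{th:fixed}
If $K(\cdot)$ is subexponential, then \eqref{sharp} holds exactly for $b\in\cG$. Conversely, if \eqref{sharp} holds for two different values of $b>0$, then $K(\cdot)$ is subexponential.
\end{theorem}

The first assertion follows from the method of \cite{G}, which rests on \cite{CNW}. The new part is the converse, in which no regularity of $K(\cdot)$ is assumed.

Our last result addresses the second question of \cite{G}. Put $\bar\ga=\min(\ga,1)$, $\mu(t)=\sum_{j\le t}jK(j)$ and
\[
\Psi_\ga(y)=\frac{(1+y)^{2\bar\ga}}{\Gamma(1+\ga)}\int_0^\infty\frac{t^\ga e^{-t}}{y^{2\bar\ga}-2(yt)^{\bar\ga}\cos(\pi\bar\ga)+t^{2\bar\ga}}\dd t .
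\]
By dominated convergence, $\Psi_\ga$ is positive and continuous on $[0,\infty]$ (on $(0,\infty]$ if $\ga=1$), with $\Psi_\ga(\infty)=1$.

\begin{theorem}\label{th:unif}
Assume \eqref{strong}. Let $n\to\infty$, and let $b=b_n>0$ vary arbitrarily in a compact subset of $\{0\}\cup\cG$, for instance in $[0,b_1]$ with $b_1<b_0$. If $\ga\ne1$, or if $\ga=1$ and $\liminf bn>0$, then
\begin{equation}\label{unif}
u_b(n)-u_b(\infty)\sim\frac{K_b(n)}{\big(c(b+1/n)-1\big)^2}\,\Psi_\ga(bn).
\end{equation}
If $\ga=1$ and $bn\to0$, then
\begin{equation}\label{unif1}
u_b(n)-u_b(\infty)\sim\frac1{\mu(n)}-\frac1{\mu(1/b)}.
\end{equation}
\end{theorem}

\begin{rem}\rm
Since $b_n$ is arbitrary, \eqref{unif} is uniform in $b\in(0,b_1]$ when $\ga\neq1$. For every $\ga>0$, formula \eqref{sharp} remains valid as soon as $bn\to\infty$, however slowly. Also, there is one $n_0$ such that $u_b(n)>u_b(\infty)$ for all $n\ge n_0$ and all $b\in(0,b_1]$. The theorem does not cover $b\notin\cG$, nor $\ga=0$. For $\ga=0$ one can have $b_0=0$, see \S\ref{sec:hyp}.
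\end{rem}

Theorem~\ref{th:rate}(1)--(3) is proved in Section~\ref{sec:radius}, Theorem~\ref{th:fixed} in Section~\ref{sec:fixed} and Theorem~\ref{th:unif} in Section~\ref{sec:unif}. The examples for Theorem~\ref{th:rate}(4)--(5) are in Section~\ref{sec:ex}.

\subsection{Pinning models and decay of correlations}
Give a reward $\beta>0$ to each point of the $K(\cdot)$-renewal. The free energy $b$ of the resulting model solves $c(b)=e^\beta$, and the infinite volume limit is the $K_b(\cdot)$-renewal. Its two-point correlation function is proportional to $u_b(n)-u_b(\infty)$, see \cite[\S1.5]{G}. In these variables \eqref{universal} reads $1/b\le\xi\lesssim\beta^2/b^3$. The scaling relation $\log\xi\sim-\log b$, expected on physical grounds \cite{Fisher}, therefore needs some regularity: by Theorem~\ref{th:rate}(4), $\limsup\log\xi/\log(1/b)$ can equal $3$. Under \eqref{strong}, Theorem~\ref{th:unif} gives the whole crossover from critical to exponential decay. The curve $\theta\mapsto\hat K(e^{i\theta})$, which determines $b_0$, also appears in the study of the zeros of the partition function \cite{GG}.

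\section{The radius of convergence}\label{sec:radius}

Throughout the proofs we write
\[
f=\hat K,\qquad r=e^{-b},\qquad x=f(r),\qquad \phi(b)=1-x .
\]
The function $\phi$ is increasing and concave, and $\phi(0)=0$. With $w=rz$, the equation $\hat{K_b}(z)=1$ becomes $f(w)=x$. The root $w=r$ is simple. Any other root with $|w|\le1$ is called an \emph{extra root}. Extra roots are not positive reals, and by aperiodicity they satisfy $|w|>r$. Thus $b\in\cG$ means that there is no extra root.

For $n\ge0$ put $G(n)=(u_b(n)-u_b(\infty))/(xr^n)$. The renewal equation gives
\begin{equation}\label{gen}
\sum_{n\ge0}G(n)w^n=\frac1{x-f(w)}-\frac1{f'(r)(r-w)},
\end{equation}
where the singularity at $r$ is removable. As observed in \cite{G}, this series has radius of convergence at most one. Otherwise $f$ would extend meromorphically across the unit circle, with no pole on the circle because $f$ is bounded in the disc. This contradicts our standing assumption. Hence
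\begin{equation}\label{xi}
1/\xi(b)=\min\Big(\{b\}\cup\big\{\log(|w|/r):\ w\text{ an extra root}\big\}\Big).
\end{equation}

We use the following form of the argument principle. Let $F$ be holomorphic in the open unit disc and continuous up to the boundary. Suppose that $F(1)>0$ and $F(e^{i\theta})\notin[0,\infty)$ for $0<\theta<2\pi$. Then $F(e^{i\theta})$ has a continuous argument in $(0,2\pi)$, whose limits at the two ends belong to $\{0,2\pi\}$. So $F$ has at most one zero, and if it has one, the argument tends to $0$ as $\theta\searrow0$.

\begin{proof}[Proof of Theorem~\ref{th:rate}(2)]
If $x\in(0,1)$ is a value of $f$ on the unit circle, then $b\notin\cG$. If $\max(x_*,0)<x<1$, the principle above applies to $f-x$ and gives $b\in\cG$. This proves the formula for $b_0$. By aperiodicity and continuity, $x_*<1$ if and only if $S$ has no zero in some interval $(0,\theta_0)$. In that case $S>0$ on $(0,\theta_0)$, because $f-x$ does have a zero.
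\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}(1)]
Suppose $S\ge0$ on $(0,\theta_0]$, with $\theta_0<\pi$. Let $x_1=\max_{[\theta_0,\pi]}\Re f(e^{i\theta})<1$ and take $x>x_1$. For $0<\gep<x-x_1$, the function $f(w)+\gep w-x$ has positive imaginary part at $e^{i\theta}$ for $\theta\in(0,\theta_0]$, and negative real part for $\theta\in[\theta_0,\pi]$. So it has at most one zero. Let $\gep\searrow0$. By Hurwitz's theorem $f-x$ has only one zero in the open disc, and \eqref{xi} gives $\xi(b)=1/b$.

Conversely, suppose $S(\theta_j)<0$ with $\theta_j\searrow0$, and fix $t\in(0,1)$. Since $f'(t)>0$, we have $\Im f(te^{i\theta_j})>0$ for large $j$. So $f(t_je^{i\theta_j})$ is real for some $t_j\in(t,1)$. This value is less than $1$, and by uniform continuity it is at least $f(t)-o(1)$. Thus $t_je^{i\theta_j}$ is an extra root in the open disc for some $b\le-\log t+o(1)$. As $t$ is arbitrary, $\xi(b)>1/b$ for arbitrarily small $b$.
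\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}(3)]
We have $b\lesssim\phi(b)\le c(b)-1$. By \eqref{xi} it suffices to show that an extra root $e^{-\delta+i\theta}$, $\theta\in(0,\pi]$, satisfies $b-\delta\gtrsim b^3/\phi(b)^2$. We may assume $\delta\ge b/2$. Put $p(n)=K(n)e^{-\delta n}$. The imaginary part of the equation is $\sum_np(n)\sin n\theta=0$. The real part and concavity give
\[
R:=\sum_np(n)(1-\cos n\theta)=\phi(b)-\phi(\delta)\le2(b-\delta)\frac{\phi(b)}b .
\]
It remains to prove that $R\gtrsim b^2/\phi(b)$.

Fix $n_0$ with $K(n_0)>0$. If $\theta\ge\pi/(2n_0)$, aperiodicity gives $R\gtrsim1$, which is enough. Otherwise $p(n_0)\sin n_0\theta\gtrsim\theta$, and all terms $p(n)\sin n\theta$ with $n\le\pi/\theta$ are nonnegative. By Cauchy--Schwarz and $\sin^2\le2(1-\cos)$,
\[
\theta^2\lesssim\Big(\sum_{n>\pi/\theta}p(n)|\sin n\theta|\Big)^2\le2R\,e^{-\pi b/(2\theta)}\,\Kbar(\pi/\theta).
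\]
With $t=\theta/b$ we have $\Kbar(\pi/\theta)\lesssim\phi(\theta)\le\phi(b)\max(1,t)$. Therefore
\[
R\gtrsim\frac{b^2}{\phi(b)}\cdot\frac{t^2e^{\pi/(2t)}}{\max(1,t)}\gtrsim\frac{b^2}{\phi(b)} .
\]
Finally, if $\sum_nn^\nu K(n)<\infty$ with $\nu<1$, then $c(b)-1\sim\phi(b)=o(b^\nu)$ by dominated convergence.
\end{proof}

\section{Sharp estimates at fixed $b$}\label{sec:fixed}

Define
\[
H(w)=\frac{x-f(w)}{r-w}=\sum_{j\ge0}h(j)w^j,\qquad h(j)=\sum_{i\ge1}K(j+i)r^{i-1}.
\]
Then $H(1)=\phi(b)/(1-r)$, $H(r)=f'(r)$ and $h(j-1)=K(j)+rh(j)$. If $b\in\cG$, then $H$ has no zero in the closed disc. By Wiener's lemma the coefficients $g(j)$ of $1/H$ are then summable. The right side of \eqref{gen} equals $(1/H(w)-1/H(r))/(r-w)$, so
\begin{equation}\label{Gg}
G(n)=-\sum_{j>n}g(j)r^{j-n-1}.
\end{equation}
We extend $G$ to $\Z$ by $G(-j)=-r^{j-1}/f'(r)$ for $j\ge1$. For $b\in\cG$ we then have
\begin{equation}\label{laurent}
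\frac1{x-f(w)}=\sum_{j\in\Z}G(j)w^j,\qquad r<|w|\le1.
\end{equation}
In other words, $G$ is the inverse of $x\delta_0-K$ in $\ell^1(\Z)$. Note that \eqref{sharp} says $G(n)\sim K(n)/\phi(b)^2$.

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
If \eqref{sharp} holds, then \eqref{gen} is bounded in the disc, so $b\in\cG$. Now let $K(\cdot)$ be subexponential and $b\in\cG$. Then $h(n)\sim K(n)/(1-r)$, whence $h(n+1)\sim h(n)$ and $h*h(n)\sim2H(1)h(n)$. For such a sequence, with $H\ne0$ on the closed disc, \cite[Theorem~1]{CNW} gives $g(n)\sim-h(n)/H(1)^2$. Now \eqref{Gg} yields \eqref{sharp}.

For the converse, suppose that \eqref{sharp} holds for $b_1<b_2$. Subscripts $1$ and $2$ refer to these values. For both of them, \eqref{laurent} gives
\begin{equation}\label{conv}
xG(n)=\sum_{j=0}^{n-1}G(j)K(n-j)-\frac{h(n)}{f'(r)},\qquad n\ge1.
\end{equation}

\emph{Compactness.} Let $W(n)=\sum_{|j|\le B}K(n+j)$. Since $G(j)\asymp K(j)>0$ for large $j$, \eqref{conv} shows that, for large $B$ and $n$,
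\[
h_1(n)\lesssim K*K(n)+W(n),\qquad K*K(n)\lesssim h_2(n)+W(n),
\]
with constants independent of $B$. Also $h_2(n)\le W(n)+(r_2/r_1)^Bh_1(n)$. Fixing $B$ large enough, we obtain
\begin{equation}\label{apriori}
K*K(n)+h_1(n)+h_2(n)\lesssim W(n).
\end{equation}
It follows that $K(n+k)/W(n)$ is bounded for each $k\in\Z$: use $h_1$ if $k>B$, and $K*K$ if $k<-B$. So every sequence of $n$ tending to infinity has a subsequence along which, for all $k\in\Z$ and both values of $b$,
\[
\frac{K(n+k)}{W(n)}\to v(k),\qquad\frac{K*K(n+k)}{W(n)}\to q(k),\qquad\frac{h(n+k)}{W(n)}\to\chi(k).
\]
Here $\sum_{|k|\le B}v(k)=1$. It suffices to show that $v$ is constant and $q=2v$.

By Fatou's lemma, the sequences
\[
d=q-2K*v\qquad\text{and}\qquad \omega(k)=\chi(k)-\sum_{i\ge1}v(k+i)r^{i-1}
\]
are nonnegative. By \eqref{apriori}, $q$ and $\chi$ are dominated by finite linear combinations of translates of $v$. Hence so are $K*v$ and $|G|*v$. All the iterated convolutions below therefore converge absolutely and are associative. The recursion for $h$ gives $\omega(k-1)=r\omega(k)$, and so $K*\omega=x\omega$.

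\emph{The limit equation.} Write \eqref{conv} at $n+k$ and divide by $W(n)$. Split the sum into the ranges $j\le J$, $j\ge n+k-J$, and the rest, where $\phi(b)^2G(j)/K(j)$ is close to one. Letting $n\to\infty$ and then $J\to\infty$, we find, with $\phi=\phi(b)$,
\[
xv=K*v+\phi^2\,G*v+d-\phi^2\omega/f'(r).
\]
Let $\cL v=v-K*v$. Convolution with $x\delta_0-K$ is the operator $\cL-\phi$. It annihilates $\omega$ and maps $G*v$ to $v$. Applying it gives $(\cL-\phi)d=(\cL-\phi)^2v-\phi^2v$, that is,
\[
\cL d-\cL^2v=\phi\,(d-2\cL v).
\]
This holds for two values of $\phi$, while $v$ and $d$ do not depend on $b$. So both sides vanish, and we get $d=2\cL v$ and $\cL^2v=0$.

The second identity implies $0\le K^{*m}*v=v-m\cL v$ for all $m$, so $\cL v\le0$. Since $d\ge0$, we conclude that $d=\cL v=0$. By Deny's theorem \cite{Deny}, a nonnegative solution of $v=K*v$ on $\Z$ is a mixture of exponentials $t^{-k}$ with $t>0$ and $\sum_jK(j)t^j=1$. Only $t=1$ qualifies. Thus $v$ is constant and $q=2v$.
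\end{proof}

\section{Sharp estimates up to the critical point}\label{sec:unif}

In this section we assume \eqref{strong}. We take $L$ locally bounded away from $0$ and $\infty$, and use freely Karamata's theorem and Potter's bounds \cite{BGT}. The function $\phi$ is regularly varying at $0$ with index $\bar\ga$. For $\ga<1$, as $t\searrow0$,
\begin{equation}\label{phi}
\phi(t)\sim\frac{\Gamma(1-\ga)}\ga t^\ga L(1/t),\qquad\phi'(t)\sim\frac{\ga\phi(t)}t,\qquad1-f(e^{it})\sim e^{-i\pi\ga/2}\phi(t).
\end{equation}
For $\ga\ge1$, $\mu$ is slowly varying and $\phi(t)\sim t\mu(1/t)$. For $\ga=1$ we also have $L=o(\mu)$.

Put $s=b+1/n$. Passing to subsequences, we may assume that $b$ converges and that $bn\to y\in[0,\infty]$. Since $c(s)\sim c(b)$, \eqref{unif} is equivalent to
\begin{equation}\label{goal}
G(n)\sim\frac{K(n)}{\phi(s)^2}\,\Psi_\ga(y).
\end{equation}

\subsection{A uniform inversion lemma}
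Let $\rho=e^{-1/n}$ and $D=w\frac{\mathrm d}{\mathrm dw}$. For a Laurent series $P=\sum_jP_jw^j$ put
\[
[P]_1=\sum_j|P_j|\rho^j,\qquad[P]_\infty=\sup_j|P_j|\rho^j,
\]
and let $\|P\|_p$ be the $L^p$ norm on the circle $|w|=\rho$ with normalized arc length. The norm $[\,\cdot\,]_1$ is submultiplicative and dominates $\|\cdot\|_\infty$. Moreover
\[
|(PQ)_n|\le e[P]_1[Q]_\infty,\qquad|P_n|\le e\|P\|_1.
\]
The next lemma is a version of \cite[Theorem~1]{CNW} in which the series may depend on $n$. Differentiating a function of a power series is a classical way to estimate its coefficients, see \cite{EO,Grubel}.

\begin{lemma}\label{lem:inv}
Let $A=\sum_{j\ge0}A_jw^j$ and $F=\sum_{j\in\Z}F_jw^j$ depend on $n$ and converge absolutely for $\rho\le|w|\le1$. Suppose that $AF=1$ there, $A(1)=1$ and $A_n\ne0$. Assume that for some fixed integers $\kappa,m\ge2$, as $n\to\infty$:
\begin{itemize}
\item[(a)] $\sum_j|F_j|\max(1,\rho^j)\lesssim1$, and for each $\gep>0$ the part of this sum with $|j|>\gep n$ tends to $0$;
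\item[(b)] $|A_j|\lesssim|A_n|\max(1,(n/j)^\kappa)$ for $j\ge1$, and $A_j/A_n\to1$ whenever $j/n\to1$;
\item[(c)] $\eta:=\sum_j\min(1,j/n)|A_j|\to0$ and $\eta^m\|F\|_m^m=o(|A_n|)$.
\end{itemize}
Then $F_n\sim-A_n$.
\end{lemma}

\begin{proof}
Let $k=m\kappa$. We have $[D^iA]_1\lesssim n^i\eta$ for $1\le i\le k$, and $[D^iA]_\infty\lesssim n^i|A_n|$ for $\kappa\le i\le k$. The number $n^kF_n$ is the $n$-th coefficient of $D^kF$. By the chain rule, $D^kF$ equals $-F^2D^kA$ plus a fixed linear combination of products
\[
F^{l+1}D^{k_1}A\cdots D^{k_l}A,\qquad l\ge2,\quad k_i\ge1,\quad k_1+\dots+k_l=k.
\]
If some $k_i\ge\kappa$, the $n$-th coefficient of the product is $O(n^k|A_n|\eta^{l-1})$. If all $k_i<\kappa$, then $l>m$ and the product has $L^1$ norm $O(n^k\eta^m\|F\|_m^m)$. Both bounds are $o(n^k|A_n|)$.

Finally,
\[
(F^2D^kA)_n=n^kA_n\sum_j(F^2)_j\,q_j,\qquad q_j=\frac{(D^kA)_{n-j}}{n^kA_n}.
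\]
Here $|q_j|\lesssim\rho^j$, and $q_j\to1$ whenever $j/n\to0$. The series $F^2$ also satisfies (a), and its coefficients add up to one. So the last sum tends to one.
\end{proof}

\subsection{The case in which $b$ has a limit in $\cG$}\label{sec:away}
Apply Lemma~\ref{lem:inv} to $A=(f-x)/\phi(b)$. By \eqref{laurent}, $F_j=-\phi(b)G(j)$. Inversion is continuous in $\ell^1(\Z)$, so $G$ converges in $\ell^1(\Z)$. Together with the explicit form of $G$ on the negative integers, this gives (a). Condition (b) follows from \eqref{strong}. Since $\eta\lesssim\phi(1/n)\lesssim n^{-\bar\ga/2}$, (c) holds for large $m$. Thus $G(n)\sim K(n)/\phi(b)^2$, which is \eqref{goal} with $y=\infty$.

From now on $b\to0$. Recall that $b_0>0$ by \cite{G}, so eventually $b\in\cG$.

\subsection{The case $\ga<1$, $y=\infty$}
By \eqref{phi}, for small $\theta\neq 0$ the argument of $1-f(e^{i\theta})$ stays away from $0$. For the other $\theta$, its real part is bounded below. Hence, for small $b$,
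\begin{equation}\label{lower}
|x-f(e^{i\theta})|\gtrsim\phi(b+|\theta|)\gtrsim\phi(b)(1+|\theta|/b)^{\ga/2},\qquad|\theta|\le\pi .
\end{equation}
The next proof follows Bernstein's argument for the absolute convergence of Fourier series.

\begin{lemma}\label{lem:l1}
For small $b$ and all $N\ge1/b$,
\[
\sum_{j\ge0}|G(j)|\lesssim\frac1{\phi(b)},\qquad\sum_{j\ge N}|G(j)|\lesssim\frac{(bN)^{-\ga/4}}{\phi(b)}.
\]
\end{lemma}

\begin{proof}
We have
\[
\sum_{j\le1/b}u_b(j)\le e\sum_ju_b(j)r^j=\frac{ex}{\phi(2b)-\phi(b)}\lesssim\frac1{\phi(b)},\qquad \frac{u_b(\infty)}b=\frac{x}{b\phi'(b)}\lesssim\frac1{\phi(b)}.
\]
So $\sum_{0\le j\le1/b}|G(j)|\lesssim1/\phi(b)$, and it suffices to prove the second bound.

Let $\Phi=1/(x-f)$ on the unit circle, and let $\Delta$ denote the increment under $\theta\mapsto\theta+1/N$. Then $\Delta\Phi(\theta)=\Phi(\theta)\Phi(\theta+1/N)\Delta f(\theta)$. By Cauchy--Schwarz, Parseval and H\"older,
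\[
\sum_{N\le j<2N}|G(j)|\lesssim N^{1/2}\|\Delta\Phi\|_{L^2}\le N^{1/2}\|\Phi\|_{L^{4/\ga}}^2\|\Delta f\|_{L^{2/(1-\ga)}}.
\]
By \eqref{lower}, $\|\Phi\|_{L^{4/\ga}}^2\lesssim b^{\ga/2}/\phi(b)^2$. By Hausdorff--Young, the last factor is at most the $\ell^{2/(1+\ga)}$ norm of $K(j)\min(2,j/N)$, which is $O(L(N)N^{-(1+\ga)/2})$. The sum over the block is therefore at most a constant times
\[
(bN)^{\ga/2}\frac{\phi(1/N)}{\phi(b)^2}\lesssim\frac{(bN)^{-\ga/4}}{\phi(b)}.
\]
Summing over dyadic blocks completes the proof.
\end{proof}

We apply Lemma~\ref{lem:inv} to the same $A$ as in \S\ref{sec:away}. Condition (a) follows from Lemma~\ref{lem:l1} for $j\ge0$, and from $f'(r)\asymp\phi(b)/b$ and $bn\to\infty$ for $j<0$. Condition (b) is unchanged.

For (c), note that $|f(\rho e^{i\theta})-f(e^{i\theta})|\le\phi(1/n)=o(\phi(b))$. So \eqref{lower} also holds on $|w|=\rho$, and $\|F\|_m^m\lesssim b$ for $m>2/\ga$. Moreover
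\[
\eta\lesssim\frac{\phi(1/n)}{\phi(b)}\lesssim(bn)^{-\ga/2},\qquad A_n=\frac{K(n)}{\phi(b)}\gtrsim b\,(bn)^{-2}.
\]
Thus (c) holds for $m>4/\ga$. We get $G(n)\sim K(n)/\phi(b)^2$, which is \eqref{goal}.

\subsection{The case $\ga<1$, $y<\infty$}
This is the finite size scaling window of \cite{Sohier,CTT}. We include the short computation. By Doney's local renewal theorem \cite{Doney}, which applies under \eqref{strong}, $u_0(n)\sim1/(\Gamma(\ga)n\phi(1/n))$. Convolving regularly varying sequences, we get for each $k\ge1$
\[
u_0^{*k}(n)\sim\frac1{\Gamma(k\ga)\,n\,\phi(1/n)^k}.
\]
Expanding $1/(x-f)=\sum_{k\ge1}\phi(b)^{k-1}(1-f)^{-k}$ in \eqref{gen} gives
\[
G(n)=\sum_{k\ge1}\phi(b)^{k-1}u_0^{*k}(n)-\frac{e^{bn}}{\phi'(b)}.
\]
Take $t=2y+1$. Singling out the largest of the $k$ summands of $n$, we obtain, uniformly in $k$,
\[
u_0^{*k}(n)\le k\max_{n/k\le j\le n}u_0(j)\sum_{i\le n}u_0^{*(k-1)}(i)\lesssim k^2u_0(n)\,\phi(t/n)^{1-k}.
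\]
Since $\phi(b)/\phi(t/n)\to(y/t)^\ga<1$, dominated convergence and \eqref{phi} give
\[
n\phi(1/n)G(n)\to\sum_{k\ge1}\frac{y^{\ga(k-1)}}{\Gamma(k\ga)}-\frac{y^{1-\ga}e^y}\ga
=\frac{\sin\pi\ga}\pi\int_0^\infty\frac{t^\ga e^{-t}\dd t}{y^{2\ga}-2(yt)^\ga\cos\pi\ga+t^{2\ga}}.
\]
For the last equality, write the series as the Hankel integral $\frac1{2\pi i}\int e^z(z^\ga-y^\ga)^{-1}\dd z$ and collapse the contour onto the negative axis. When $y>0$, the subtracted term is the residue at $z=y$. Now \eqref{goal} follows from $\phi(s)\sim(1+y)^\ga\phi(1/n)$ and
\[
\frac{\sin\pi\ga}{\pi\,n\phi(1/n)}\sim\frac{K(n)}{\Gamma(1+\ga)\phi(1/n)^2}.
\]

\subsection{The case $\ga\ge1$}
Put $M=\mu(1/s)$.

\begin{lemma}\label{lem:g}
If $\ga\ge1$, $n\to\infty$ and $b\to0$, then $g(n)\sim-h(n)/M^2$.
\end{lemma}

\begin{proof}[Proof for $\ga>1$]
Apply Lemma~\ref{lem:inv} to $A=H/H(1)$. As $b\to0$, $h$ converges in $\ell^1$ to $\Kbar$, whose generating function has no zero in the closed disc. So $g$ converges in $\ell^1$, which gives (a). Condition (b) follows by comparing $K(j+i)$ with $K(n+i)$ term by term in the definition of $h$. We have $\eta\lesssim\sum_j\min(1,j/n)\Kbar(j)\lesssim n^{-\gep}$ for some $\gep>0$, and $h(n)\ge K(n+1)$. So (c) holds for large $m$. Finally, $H(1)$ and $M$ both tend to $\mu(\infty)$.
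\end{proof}

\begin{proof}[Proof for $\ga=1$]
Let $F=1/H$, $T(w)=1-e^{-s}w$ and $\ell=L(1/s)$, so that $\ell=o(M)$. For $w=\rho e^{i\theta}$ with $|\theta|\le\pi$, put $\sigma=s+|\theta|$. Then $|T(w)|\asymp\sigma$.

\emph{Bounds on $F$.} Write $H(w)=\sum_jK(j)\sum_{i=0}^{j-1}r^{j-1-i}w^i$. The inner sum is $j(1+O(j\sigma))$ for $j\le1/\sigma$. For every $j$ it is both $O(1/s)$ and $O(1/|r-w|)$, hence $O(1/\sigma)$. Therefore
\[
H(w)=\mu(1/\sigma)+O(L(1/\sigma))\qquad\text{for small }\sigma.
\]
When $\sigma$ is bounded away from zero, $|H|\gtrsim1$ by aperiodicity. It follows that
\begin{equation}\label{Fb}
|F|\lesssim M^{-1}(\sigma/s)^{1/10},\qquad MF\to1\ \text{ uniformly for $\sigma/s$ bounded}.
\end{equation}
In particular $\|F^i/T\|_\infty\lesssim1/(sM^i)$ for $i\le4$.

\emph{Bounds on $H$.} We have $h(j)\lesssim L(j)j^{-2}\min(j,1/b)$ for $j\ge1$, and $h(n)\asymp K(n)/s$. The recursion $h(j-1)=K(j)+rh(j)$ gives, for $i=1,2,3$,
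\[
|(TD^iH)_j|\lesssim j^i\big(K(j)+(s+1/j)h(j)\big)\lesssim j^{i-2}L(j)(1+j/n).
\]
Using Parseval's identity for the $L^2$ norms, we obtain
\begin{gather*}
\|DH\|_2\lesssim\ell s^{-1/2},\qquad\|TDH\|_\infty\lesssim\mu(n),\\
\|TD^2H\|_2\lesssim n^{1/2}L(n),\qquad[TD^3H]_\infty\lesssim nL(n).
\end{gather*}

\emph{Conclusion.} Put $\Lambda=n^3h(n)/M^2\asymp nL(n)/(sM^2)$ and $E=(F^2-M^{-2})/T$. Then
\[
D^3F=-M^{-2}D^3H-E\cdot TD^3H+6F^3\,DH\,D^2H-6F^4(DH)^3 .
\]
The $n$-th coefficient of the left side is $n^3g(n)$, and that of the first term on the right is $-\Lambda$. We show that the other three terms contribute $o(\Lambda)$. Since $ns\ge1$, Potter's bounds give
\begin{align*}
\|F^3\,DH\,D^2H\|_1&\le\|F^3/T\|_\infty\|DH\|_2\|TD^2H\|_2\lesssim\Lambda\,\frac\ell M\,(ns)^{-1/2}=o(\Lambda),\\
\|F^4(DH)^3\|_1&\le\|F^4/T\|_\infty\|TDH\|_\infty\|DH\|_2^2\lesssim\Lambda\,\frac\ell M\cdot\frac{\mu(n)\,\ell}{ML(n)\,ns}=o(\Lambda).
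\end{align*}
For the remaining term it suffices to prove $[E]_1=o(1/(sM^2))$. By \eqref{Fb} and dominated convergence in the variable $\theta/s$, we have $\|E\|_2=o(s^{-1/2}M^{-2})$. From $DE=-2F^3DH/T-E\,DT/T$ we get
\[
\|DE\|_2\lesssim\ell s^{-3/2}M^{-3}+\|E\|_2/s=o(s^{-3/2}M^{-2}).
\]
Cauchy--Schwarz with weights $1+s^2j^2$ gives $[E]_1\lesssim s^{-1/2}\|E\|_2+s^{1/2}\|DE\|_2$, and the claim follows.
\end{proof}

Lemma~\ref{lem:g} holds along every sequence, so it can be used uniformly in \eqref{Gg}. This yields
\begin{equation}\label{sum}
G(n)\sim\sum_{j>n}\frac{r^{j-n-1}h(j)}{\mu\big(1/(b+1/j)\big)^2}.
\end{equation}

Suppose first that $\ga>1$ or $y>0$. The denominators are then equivalent to $M^2$, uniformly in $j>n$. A Riemann sum in the variable $v=is$, dominated by Potter's bounds, gives
\[
G(n)\sim\frac1{M^2}\sum_{i\ge1}i\,r^{i-1}K(n+1+i)\sim\frac{K(n)}{(sM)^2}\int_0^\infty\frac{v\,e^{-vy/(1+y)}}{(1+v/(1+y))^{1+\ga}}\dd v .
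\]
For $y=\infty$ the integral is $\int_0^\infty ve^{-v}\dd v=1$. For finite $y$ it equals
\[
(1+y)^2\int_0^\infty ve^{-vy}(1+v)^{-1-\ga}\dd v=\Psi_\ga(y),
\]
as one sees from $\Gamma(1+\ga)(1+v)^{-1-\ga}=\int_0^\infty t^\ga e^{-t(1+v)}\dd t$. Since $sM\sim\phi(s)$, this is \eqref{goal}.

Finally let $\ga=1$ and $y=0$. The function $V=L/\mu^2$ is slowly varying, and $1/\mu(j-1)-1/\mu(j)\sim V(j)/j$. Hence
\[
Q:=\sum_{n<j\le1/b}\frac{V(j)}j\sim\frac1{\mu(n)}-\frac1{\mu(1/b)},
\]
and $V(1/b)=o(Q)$ because $bn\to0$. Fix a small $\gep>0$. The terms with $j>\gep/b$ contribute $O(V(1/b))$ both to $Q$ and to \eqref{sum}. For $n<j\le\gep/b$,
\[
e^{-\sqrt\gep}\big(\Kbar(j)-\Kbar(j/\sqrt\gep)\big)\le h(j)\le\Kbar(j),
\]
so the $j$-th term of \eqref{sum} is $(1+O(\sqrt\gep)+o(1))V(j)/j$. Thus $G(n)\sim Q$. As $xr^n\to1$, this is \eqref{unif1}. The proof of Theorem~\ref{th:unif} is complete.\qed

\section{Examples and further considerations}\label{sec:ex}

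The roots of $f(w)=f(r)$ do not change when $f$ is multiplied by a constant. We therefore work with unnormalized weights.

\subsection{Very large correlation lengths}
\begin{proof}[Proof of Theorem~\ref{th:rate}(4)]
Take $f(w)=\sum_{k\ge0}p_kw^{N_k}$ with $p_k=2^{-k}N_k^{-\nu}$, $N_0=1$ and $N_k\ge2^k$ chosen inductively. The standing assumptions and the moment condition hold.

Let $P$ be the sum of the terms of index less than $k$. Write $N=N_k$, $p=p_k$ and $\eta=P'(1)/(pN)=2^kP'(1)N^{\nu-1}$. Then $1/N\le\eta$, and $\eta\to0$ as $N\to\infty$. Take $b=1/N$ and $w=\exp(-(1+2\pi i+\zeta)/N)$ with $|\zeta|\le1/2$. The equation $P(w)+pw^N=P(r)+pr^N$ becomes
\[
e^{-1}(e^{-\zeta}-1)-\eta(2\pi i+\zeta)+O(\eta/N)=0,
\]
with a constant depending only on $P$. By Rouch\'e's theorem, for large $N$ it has a solution $\zeta=-2\pi ie\eta+O(\eta^2)$. The leading term is purely imaginary. So we obtain an extra root in the open disc with
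\[
\log(|w|/r)=-\Re\zeta/N<C_kN^{2\nu-3},
\]
where $C_k$ does not depend on $N$. Choose $N_k$ so large that $kC_k\gep(1/N_k)\le1$. By Rouch\'e's theorem again, a root satisfying this strict inequality persists for $f$ if the later $N_i$ are large enough. Then \eqref{xi} gives $\xi(1/N_k)\ge k\gep(1/N_k)N_k^{3-2\nu}$ for every $k\ge1$.
\end{proof}

\subsection{Alternating behavior}
\begin{proof}[Proof of Theorem~\ref{th:rate}(5)]
Fix $b$. Each of the properties $b\in\cG$ and $\xi(b)>1/b$ survives when $f$ is replaced by $f+\gep w^N$, provided $\gep$ is below a threshold independent of $N$. This follows from Rouch\'e's theorem, on the unit circle in the first case and on a small circle around an extra root in the second.

Suppose that $b^{(1)},\ldots,b^{(2j)}$ have been constructed, with those of odd index in $\cG$. We start from $K^0(\cdot)$ and $j=0$. The current law satisfies \eqref{strong}, so $b_0>0$, and we can pick $b^{(2j+1)}\in\cG$ below the previous values. Fix $\gep>0$ small enough to preserve all $2j+1$ properties.

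For $b=1/N$ and $w=e^{-z/N}$, as $N\to\infty$,
\[
f(w)+\gep w^N-f(r)-\gep r^N\longrightarrow\gep(e^{-z}-e^{-1})
\]
locally uniformly in $\Re z>0$. By Hurwitz's theorem there is a root near $z=1+2\pi i$ for large $N$. So $f+\gep w^N$ satisfies $\xi(1/N)>N$. Taking $b^{(2j+2)}=1/N<b^{(2j+1)}$ completes the induction step.
\end{proof}

\subsection{The criterion in practice}\label{sec:hyp}
If $K(\cdot)$ has finite mean, then $S(\theta)/\theta$ tends to that mean, so $b_0>0$. We also have $b_0>0$ for every eventually nonincreasing $K(\cdot)$, however heavy its tail. Indeed,
\[
S(\theta)=\sum_n\big(K(n)-K(n+1)\big)\sum_{j\le n}\sin j\theta,
\]
and the inner sum is at least $-\frac12\tan(\theta/4)$. Fatou's lemma gives $\liminf_{\theta\searrow0}S(\theta)/\theta\ge\sum_nnK(n)>0$.

On the other hand, two natural weakenings of \eqref{strong} are not enough. In both examples below, $N_i$ increases sufficiently fast and $S(1/N_i)<0$ for large $i$. By Theorem~\ref{th:rate}(1), $\xi(b)>1/b$ for arbitrarily small $b$.

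\emph{Two-sided bounds.} Let $\ga\in(0,1)$ and start from the weights $n^{-1-\ga}$. Multiply them by $1+B$ on the intervals $[4N_i,5N_i]$. Then $K(n)\asymp n^{-1-\ga}$, while
\[
N_i^\ga S(1/N_i)\to\int_0^\infty\frac{\sin t}{t^{1+\ga}}\dd t+B\int_4^5\frac{\sin t}{t^{1+\ga}}\dd t,
\]
which is negative for large $B$.

\emph{The exponent $\ga=0$.} Start from the weights $1/(n\log^2(n+1))$. Multiply them by $1-\sin(n/N_i)/(i+1)$ on the blocks $[N_i,N_i^2)$. The result satisfies \eqref{strong} with $\ga=0$. By Abel summation, the unperturbed weights contribute $O(1/\log^2N_i)$ to $S(1/N_i)$. The perturbation on block $i$ contributes at most $-1/(Ci\log N_i)$. The other perturbations contribute $O(N_{i-1}^2/N_i+1/\log N_{i+1})$. So $S(1/N_i)<0$ for large $i$, and the restriction $\ga>0$ cannot be removed from the statement $b_0>0$.

\end{document}
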